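\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Db}{\bar D}
\newcommand{\vb}{\bar v}
\newcommand{\Pb}{\bar\Phi}
\newcommand{\xb}{\bar\xi}
\newcommand{\eb}{\bar\eta}
\newcommand{\zb}{\bar\zeta}
\newcommand{\kb}{\bar\kappa}
\newcommand{\cA}{\mathcal A}
\newcommand{\pt}[1]{\vspace{0.3cm}\noindent{\bf #1.}}
\begin{document}

\begin{titlepage}
\vskip 1cm
\begin{center}
{\large\bf LOCAL HAMILTONIAN STRUCTURE OF N=4 SKdV\\[2mm]
HIERARCHY BEFORE GAUGE FIXING}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}
\begin{abstract}
\noindent
We solve a problem posed by Ivanov in {\tt solv-int/9802018}: to find Poisson
brackets for the unconstrained prepotentials of the $N=4$ supersymmetric KdV
hierarchy. In contrast to the gauge-fixed brackets, they are local. They form
the centrally extended algebra of all vector fields on $N=2$ superspace, and we
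prove that, up to a rescaling, there is no other local scale-invariant solution.
After two Gauss law constraints are adjoined, Dirac reduction gives the `small'
$N=4$ superconformal algebra in every complete gauge. The new brackets fix the
evolution of the prepotentials in all flows and make $N=4$ supersymmetry local.
They also carry a further bi-hamiltonian hierarchy, in which the gauge degrees
of freedom act back on the supercurrents.
\end{abstract}
\end{titlepage}

\pt{1} The $N=4$ supersymmetric KdV (SKdV) hierarchy of Delduc and Ivanov
\cite{DI} is a hamiltonian system on the `small' $N=4$ superconformal algebra
(SCA). In $N=2$ superspace \cite{DIK} its variables are three spin 1
supercurrents $J,\Phi,\Pb$, with $\Db\Phi=D\Pb=0$. Lax operators for it were
given in \cite{DG,IK,KPP}. The constraints are solved by spin $1/2$
prepotentials, $\Phi=\Db v$ and $\Pb=D\vb$, which are subject to a gauge freedom.

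Ivanov \cite{I} showed that the formulations of \cite{IK} and \cite{KPP} are two
gauges for $v,\vb$. He wrote the SCA in both gauges and found it to be non-local.
He left open whether there are Poisson brackets (PBs) for $J,v,\vb$ with no gauge
imposed, whether the SCA follows from them by the Dirac procedure, and whether
they remove the arbitrariness in the evolution of $v,\vb$. We answer these three
questions and obtain the following results.
\begin{itemize}
\item Such PBs exist and are local (Sect.~3).
\item They are the only local scale-invariant ones, up to a rescaling of the
prepotentials (Sect.~4).
\item The Dirac procedure with the gauge conditions alone fails in every linear
covariant gauge. With two Gauss law constraints added, it gives the SCA in every
complete gauge, the two gauges of \cite{I} being special cases (Sect.~5).
\item All $N=4$ SKdV flows lift to commuting local hamiltonian flows of
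$J,v,\vb$ with local $N=4$ supersymmetry (Sect.~6).
\item The same PBs are the second hamiltonian structure of another infinite
hierarchy, which is not gauge invariant (Sect.~7).
\end{itemize}

The abstract algebra that appears is known. It is the central extension of
$\mathfrak{vect}(1|2)$, whose divergence-free part gives the `small' $N=4$ SCA
\cite{FL,KL,GLS}. A closely related `asymmetric' $N=4$ SCA with twelve
generators was written in components by Rasmussen \cite{R}. Within the theory of
$N=4$ SKdV, the closest result is that of Delduc and Sorin \cite{DS}, who
embedded the supercurrents in the sixteen-component supercurrent of the `large'
$N=4$ SCA. Our use of vector fields and densities follows the hamiltonian
description of ideal fluids \cite{A,MRW}. What we add is the identification of
the prepotentials with currents of $\mathfrak{vect}(1|2)$ and the results listed
above.

\pt{2} We first fix the notation and recall what is needed about the hierarchy.
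As in \cite{I},
\begin{equation}
D=\partial_\theta-\tfrac12\bar\theta\partial,\quad
\Db=\partial_{\bar\theta}-\tfrac12\theta\partial,\quad
\{D,\Db\}=-\partial,\quad D^2=\Db^2=0 ,
\end{equation}
with $\partial f=f'=\partial f/\partial z$. A derivative acts only on the symbol
or parenthesis that follows it. The sign $\int$ means
$\int dz\,d\theta\,d\bar\theta$, and $f|$ is the value of $f$ at
$\theta=\bar\theta=0$. All fields are complex. The prepotentials are general
fermionic superfields, and the gauge transformations are
\begin{equation}\label{gauge}
\delta J=0,\qquad \delta v=\Db\lambda,\qquad \delta\vb=-D\bar\lambda .
\end{equation}

We write $J[a]=\int aJ$, $v[\xi]=\int\xi v$, and so on. The test superfields
$a,b$ are bosonic and $\xi,\eta,\zeta$ (barred or not) are fermionic, so all
these functionals are even. For bosonic $f$ one has
$\int\xi\,Df=\int f\,D\xi$, and likewise for $\Db$.

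The $N=2$ superconformal vector fields are
\begin{equation}
T_af=af'-\Db a\,Df-Da\,\Db f=-\Db(aDf)-D(a\Db f).
\end{equation}
They satisfy $\int T_af=0$ and
\begin{equation}\label{T}
[T_a,T_b]=T_{T_ab-a'b},\qquad [T_a,D]=(D\Db a)D,\qquad [T_a,\Db]=(\Db Da)\Db .
\end{equation}
The `small' $N=4$ SCA, in the normalization of \cite{I}, takes the form
\begin{align}
\{J[a],J\}&=T_aJ+a'J+[D,\Db]a', \label{JJ}\\
\{J[a],\Phi\}&=T_a\Phi-2\Phi\,\Db Da,\qquad
\{J[a],\Pb\}=T_a\Pb-2\Pb\,D\Db a, \label{JP}\\
\{\Phi[b],\Pb\}&=D(\Db b'+J\Db b),\qquad
\{\Phi[b],\Phi\}=\{\Pb[b],\Pb\}=0 . \label{PP}
\end{align}
We use the following known facts \cite{DIK,DG,IK}. The flows are
$\partial f/\partial t_n=\{H_n,f\}$, where the $H_n$ are local functionals of
$J,\Phi,\Pb$. They are in involution with respect to \eqref{JJ}--\eqref{PP} and
are invariant under $N=4$ supersymmetry. The second flow has
$H_2=\int(\frac12J^2-\Phi\Pb)$. For the prepotentials it implies only \cite{I}
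\begin{equation}\label{amb}
\frac{\partial v}{\partial t_2}=-v''-2D(J\Phi)+\Db X,\qquad
\frac{\partial\vb}{\partial t_2}=\vb''-2\Db(J\Pb)+D\bar X ,
\end{equation}
with $X,\bar X$ undetermined.

Assign dimension 1 to $J$, dimension $1/2$ to $v,\vb,D,\Db$, dimension $-1$ to
$a$, and dimension $-1/2$ to $\xi,\xb$. We call a PB on $J,v,\vb$ a
\emph{local lift} of the SCA if two conditions hold.
\begin{enumerate}
\item[(a)] The brackets of $J[a]$, $v[\xi]$, $\vb[\xb]$ with $f=J,v,\vb$ have
the dimension of $f$. They are polynomials, with constant complex coefficients,
in the superfields, the test superfields and their covariant derivatives.
\item[(b)] The superfields $J$, $\Phi=\Db v$, $\Pb=D\vb$ obey
\eqref{JJ}--\eqref{PP}.
\end{enumerate}

\pt{3} Let $\kappa,\kb$ be complex numbers with
\begin{equation}
\kappa\kb=-1
\end{equation}
(the bar is not complex conjugation). Our first statement is that \emph{the
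bracket \eqref{JJ}, together with}
\begin{align}
\{J[a],v\}&=T_av-v\,\Db Da+\kappa\,\Db a', \label{Jv}\\
\{J[a],\vb\}&=T_a\vb-\vb\,D\Db a-\kb\,Da', \label{Jvb}\\
\{v[\xi],v\}&=\kappa\,\xi\,\Db v,\qquad \{\vb[\xb],\vb\}=\kb\,\xb\,D\vb, \label{vv}\\
\{v[\xi],\vb\}&=-\xi'-J\xi+\kb\,D(\xi v)-\kappa\,\vb\,\Db\xi , \label{vvb}
\end{align}
\emph{satisfies the Jacobi identity and is a local lift of the SCA.}

Condition (a) is evident. Acting with $\Db$ on \eqref{Jv} and with $D$ on
\eqref{Jvb}, and using \eqref{T}, gives \eqref{JP}. Next,
$\Phi[b]=-v[\Db b]$ and $\Pb[b]=-\vb[Db]$. With these test superfields, one more
spinor derivative turns \eqref{vv} and \eqref{vvb} into \eqref{PP}. This
proves (b).

For the Jacobi identity, identify the triple $Y=(a,\xi,\xb)$ with the vector
field
\begin{equation}\label{Y}
Y=T_a+\kappa\,\xi\Db+\kb\,\xb D,\qquad
{\rm div}\,Y=-\kappa\,\Db\xi-\kb\,D\xb .
\end{equation}
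Every even vector field on $N=2$ superspace has this form for exactly one
triple. The covariant derivative algebra gives
\[
[\xi\Db,\eta\Db]=\big(\Db(\eta\xi)\big)\Db,\qquad
[\xi\Db,\eb D]=T_{\xi\eb}+(\Db\xi)\eb\,D-\xi(D\eb)\,\Db .
\]
We denote a triple with one non-zero entry by that entry. Together with
\eqref{T}, these relations yield
\begin{equation}\label{lie}
\begin{aligned}
&[a,b]=(T_ab-a'b,\,0,\,0), &&[a,\xi]=(0,\;T_a\xi+\xi\,\Db Da,\;0),\\
&[\xi,\eta]=(0,\;\kappa\Db(\eta\xi),\;0), \quad
&&[\xi,\eb]=(-\xi\eb,\;-\kb\,\xi\,D\eb,\;\kappa\,\eb\,\Db\xi).
\end{aligned}
\end{equation}
The remaining commutators follow by the \emph{mirror map}, which exchanges
barred and unbarred symbols. We shall use that
\begin{equation}\label{aux}
\Db[a,\xi]=T_a\Db\xi,\qquad \Db[\xi,\eta]=0 .
\end{equation}

Put $\ell_Y=J[a]+v[\xi]+\vb[\xb]$. After integration by parts, \eqref{JJ} and
\eqref{Jv}--\eqref{vvb} become
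\begin{equation}\label{LP}
\{\ell_{Y_1},\ell_{Y_2}\}=-\ell_{[Y_1,Y_2]}+c(Y_1,Y_2),
\end{equation}
where $c$ is the antisymmetric form whose non-zero components are
\begin{equation}\label{c}
\begin{aligned}
&c(a,b)=\int b\,[D,\Db]a', \qquad && c(\xi,\eb)=\int\xi'\eb,\\
&c(a,\xi)=\kappa\int\xi\,\Db a', && c(a,\xb)=-\kb\int\xb\,Da' .
\end{aligned}
\end{equation}
Commutators of vector fields obey the Jacobi identity. So it remains to check
that the cyclic sum of $c([Y_1,Y_2],Y_3)$ vanishes. The mirror map only changes
the sign of $c$, which leaves six cases.

For three arguments of type $a$, this is the Jacobi identity of the $N=2$ SCA
\eqref{JJ}. For $(\xi,\eta,\zeta)$ each term is zero. For the next two cases,
write $c(a,\xi)=-\kappa\int u_a\Db\xi$ with $u_a=D\Db a$. Then by \eqref{aux}
each term vanishes for $(a,\xi,\eta)$. For $(a,b,\xi)$ the sum is
\[
-\kappa\int\big(u_{[a,b]}-T_au_b+T_bu_a\big)\Db\xi ,
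\]
and the expression in parentheses is zero because $[T_a,D]=u_aD$.

For $(a,\xi,\eb)$ the sum is the difference of
\begin{align*}
c([a,\xi],\eb)+c(\xi,[a,\eb])
&=\int\big(\xi\eb\,\Db Da'+D\xi\;\eb\,\Db a'+\Db\xi\;\eb\,Da'\big),\\
c(a,[\xi,\eb])
&=\int\big(-\xi\eb\,[D,\Db]a'+\xi\,D\eb\,\Db a'+\Db\xi\;\eb\,Da'\big).
\end{align*}
It equals $\int D(\xi\eb\,\Db a')=0$. Finally, for $(\xi,\eta,\zb)$,
\[
c([\xi,\eta],\zb)=\kappa\int\Db(\eta\xi)'\,\zb,\qquad
c([\eta,\zb],\xi)=\kappa\int\Db(\xi'\eta)\,\zb .
\]
The sum is $\kappa\int\Db\big((\eta\xi)'+\xi'\eta-\eta'\xi\big)\,\zb=0$, and the
proof is complete.

Thus $J,v,\vb$ generate all diffeomorphisms of $N=2$ superspace. By \eqref{Y},
the gauge-invariant currents $J,\Phi,\Pb$ generate volume-preserving ones. For
later use we record the variations $\delta_Yf=\{\ell_Y,f\}$:
\begin{align}
\delta_YJ={}&T_aJ+a'J+[D,\Db]a'+v\,D\Db\xi+2\Phi\,D\xi-\xi\,D\Phi+\kappa\Db\xi'\nonumber\\
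&+\vb\,\Db D\xb+2\Pb\,\Db\xb-\xb\,\Db\Pb-\kb D\xb', \label{dJ}\\
\delta_Yv={}&T_av-v\,\Db Da+\kappa\Db a'+\kappa\xi\Phi+\xb'-J\xb
+\kappa\Db(\xb\vb)-\kb\,v\,D\xb, \label{dv}\\
\delta_Y\vb={}&T_a\vb-\vb\,D\Db a-\kb Da'+\kb\xb\Pb-\xi'-J\xi
+\kb D(\xi v)-\kappa\,\vb\,\Db\xi . \label{dvb}
\end{align}

\pt{4} We now prove that \emph{every local lift of the SCA is given by
\eqref{Jv}--\eqref{vvb} for some $\kappa\ne0$.} The rescaling $v\to\mu v$,
$\vb\to\mu^{-1}\vb$ preserves \eqref{JJ}--\eqref{PP} and multiplies $\kappa$ by
$\mu$. Hence the lift is unique up to this rescaling, and no local lift is
invariant under it.

We do not assume that the brackets are linear, or that $v,\vb$ transform in any
prescribed way under $J$. The proof has three steps. We show that $J$ generates
the rigid symmetries, use this to reduce the brackets to seven constants, and fix
the constants by the Jacobi identity.

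\emph{Rigid symmetries.} Let $\cA$ be the algebra of polynomials in $J,v,\vb$ and
their covariant derivatives. We identify it with the algebra of component fields
by $f\mapsto f|$. Let $\mathcal S\subset\cA$ be generated by $J,\Phi,\Pb$ and
their covariant derivatives. The subspaces of dimension $1/2$ and $1$ are
\[
\cA_{1/2}=\langle v,\vb\rangle,\qquad
\cA_1=\langle J,\Phi,\Pb,\,v\vb,\,Dv,\,\Db\vb\rangle .
\]
Each $h\in\mathcal S$ defines a derivation $\hat h=\{\int dz\,h|,\,\cdot\,\}$ of
$\cA$. By (b), $\hat J,\hat\Phi,\hat{\Pb}$ span the $sl(2)$ of the SCA. It
preserves dimension, and $J,\Phi,\Pb$ form a triplet. Its Cartan element $R$ is
generated by $J[\theta\bar\theta]$ and gives $\Phi,J,\Pb$ the weights $-2,0,2$.
Its raising operator is $I=\hat{\Pb}$.

Let $Q\propto\widehat{DJ}$ and $\bar Q\propto\widehat{\Db J}$ be the
supercharges, normalized so that $Q=D$ and $\bar Q=\Db$ on $\mathcal S$. They have
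weights $+1$ and $-1$. From $D^2J=0$ and $D\Pb=0$ we get $Q^2=0$ and $[Q,I]=0$.

By (a) the PB is invariant under rigid $N=2$ supersymmetry, that is, $D$ and
$\Db$ are derivations of it. The same is then true of $E=D-Q$ and
$\bar E=\Db-\bar Q$. These vanish on $\mathcal S$, so they (anti)commute with all
$\hat h$. In particular they preserve weights. We claim that $E=\bar E=0$.

The $sl(2)$ module $\cA_{1/2}$ is either trivial or a doublet. If it were
trivial, $\Phi=\bar Qv+\bar Ev$ would contain only the weights $-1$ and $0$,
which is false. So it is a doublet, with basis $\psi_-$, $\psi_+=I\psi_-$. The
weight 2 part of $\Pb=Q\vb+E\vb$ shows that $Q\psi_+\neq0$.

The space $\cA_1$ is the sum of the triplet, the singlet $v\vb$ and a
two-dimensional module. Suppose that the latter is a doublet. Then the weight
zero element $Q\psi_-$ equals $xJ+y\,v\vb$. Here $x\ne0$, because
$IQ\psi_-=Q\psi_+\ne0$. But then $Q^2\psi_-=x\,DJ+y\,Q(v\vb)$ is not zero, as
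$Q(v\vb)$ has no term linear in the fields. This contradicts $Q^2=0$.

Thus $\cA_1$ has only even weights, and so $E,\bar E$ annihilate $v$ and $\vb$.
They then also annihilate $Dv=Qv$ and $\Db\vb=\bar Q\vb$. These four fields,
their $z$-derivatives and $\mathcal S$ generate $\cA$, which proves the claim.

It follows that $\{J[a],f\}=T_af$ for $f=v,\vb$ when $a$ is a constant multiple
of $\theta$ or $\bar\theta$. Commuting two such transformations gives the same
for $a=1$. Also $[R,\Db]=-\Db$, so $\Db(Rv+v)=R\Phi+2\Phi=0$. Since $\Db$ is
injective on $\cA_{1/2}$, we obtain $Rv=-v$, and similarly $R\vb=\vb$. As $R$ is
a derivation of the PB, the brackets conserve the charge which is $+1$ for
$D,\vb,\xi$, is $-1$ for $\Db,v,\xb$, and is $0$ for $J,a$.

\emph{Form of the brackets.} The difference $\{J[a],v\}-T_av+v\,\Db Da$ vanishes
for the three kinds of $a$ just considered. So it has no terms proportional to
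$a$, $Da$ or $\Db a$. Dimension and charge leave
\[
v\,\big(x_1a'+x_2[D,\Db]a\big)+\sigma\,\Db a' .
\]
By \eqref{JP} this is annihilated by $\Db$, whence $x_1=x_2=0$.

Next, dimension and charge give $\{v[\xi],v\}=\alpha\,\xi\Phi+x_3\,v\Db\xi$. The
condition $\{v[\xi],v[\xi]\}=0$ forces $x_3=0$. The most general mixed bracket
can be written as
\[
\{v[\xi],\vb\}=-\xi'-J\xi+\bar\beta\,D(\xi v)-\beta\,\vb\,\Db\xi
+\gamma\,D\Db\xi+x_4\,\xi'+W\xi ,\qquad W\in\cA_1 .
\]
Eq.~\eqref{PP} requires $D(x_4\xi'+W\xi)=0$ whenever $\Db\xi=0$. Hence $x_4=0$
and $W=0$.

Including the mirror brackets, we are left with the constants
$\alpha,\bar\alpha,\beta,\bar\beta,\sigma,\bar\sigma,\gamma$. The PB again has the
form \eqref{LP}, with the second line of \eqref{lie} replaced by
\[
[\xi,\eta]=(0,\;\alpha\Db(\eta\xi),\;0),\qquad
[\xi,\eb]=(-\xi\eb,\;-\bar\beta\,\xi\,D\eb,\;\beta\,\eb\,\Db\xi).
\]

\emph{The constants.} Consider the cyclic sum of $[[\xi,\eta],\zb]$. Its first
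entry is $(\beta-\alpha)\Db(\eta\xi)\,\zb$. For constant $\xi,\eta$, its second
entry is $-2(1+\alpha\bar\beta)\,\xi\eta\,\Db D\zb$. Together with the mirror
relations this gives
\[
\alpha=\beta\equiv\kappa,\qquad \bar\alpha=\bar\beta\equiv\kb,\qquad \kappa\kb=-1 .
\]
So the Lie algebra is \eqref{lie}. The central term differs from \eqref{c} by a
form $e$ which must itself be a cocycle, with components
\begin{gather*}
e(a,\xi)=(\sigma-\kappa)\int\xi\,\Db a',\qquad
e(a,\xb)=-(\bar\sigma-\kb)\int\xb\,Da',\\
e(\xi,\eb)=\gamma\int\Db\xi\,D\eb .
\end{gather*}
In the cocycle condition for $(a,\xi,\eb)$ the $\gamma$ terms cancel by
\eqref{aux}. What remains is
\[
\kb(\sigma-\kappa)\int\xi\,D\eb\,\Db a'
+\kappa(\bar\sigma-\kb)\int\Db\xi\;\eb\,Da'=0 .
\]
Taking $\xi$ constant gives $\sigma=\kappa$, and then $\bar\sigma=\kb$. The
condition for $(\xi,\eta,\zb)$ now reads
$\gamma\kappa\int(\Db\eta\,D\Db\xi-\Db\xi\,D\Db\eta)\,\zb=0$, so $\gamma=0$. This
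proves uniqueness.

\pt{5} We turn to gauge fixing. In this section, as in \cite{I},
$\partial^{-1}$ is understood formally and zero modes are ignored. A
\emph{complete gauge} is a pair of conditions
\begin{equation}\label{chi}
\chi\equiv v-V(J,\Phi,\Pb)=0,\qquad \bar\chi\equiv\vb-\bar V(J,\Phi,\Pb)=0 ,
\end{equation}
where $V,\bar V$ are any expressions with $\Db V=\Phi$ and $D\bar V=\Pb$.

If the gauge is linear and respects $N=2$ supersymmetry and dimension, then $V'$
and $\bar V'$ are combinations of $DJ,\Db J,D\Phi,\Db\Pb$. These \emph{linear
covariant gauges} therefore form a four-parameter family,
\begin{equation}\label{fam}
v'=-D\Phi-s\,\Db\Pb+r\,\Db J,\qquad
\vb'=-\Db\Pb-\bar s\,D\Phi+\bar r\,DJ .
\end{equation}
The chiral gauge of \cite{IK} has all parameters zero. The gauge $v=\vb$ of
\cite{KPP} has $s=\bar s=1$ and $r=\bar r=0$.

\emph{In each gauge \eqref{fam} the SCA is non-local in the prepotentials.}
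Indeed, let $\psi=v|$. Then $\psi'$ is a non-zero combination of the four
primary spin $3/2$ currents. For $a=a(z)$ this means
$\{J[a],\psi'\}=a\psi''+\frac32a'\psi'$, and so
\[
\{J[a],\psi\}=a\psi'+\tfrac12a'\psi-\tfrac12\partial^{-1}(a''\psi).
\]
The last term is non-local, since $a''\psi$ is not a total derivative for
arbitrary $a$.

\emph{In none of the gauges \eqref{fam} does the SCA result from applying the
Dirac procedure to the local lift with the gauge conditions alone.} To see this,
write these conditions as
\[
C\equiv Dv'-s\Pb'-rD\Db J=0,\qquad
\bar C\equiv\Db\vb'-\bar s\Phi'-\bar r\Db DJ=0 ,
\]
where $DC=\Db\bar C=0$ identically. At the configuration $v=\vb=0$,
$J=j={\rm const}\ne0$ we have
\[
\{J[a],C\}=\big((\kappa+r)\partial-rj\big)D\Db a',\qquad
\{J[a],\bar C\}=-\big((\kb+\bar r)\partial+\bar rj\big)\Db Da' .
\]
Both polynomials in $\partial$ are non-zero, and $a=-\partial^{-1}(D\Db+\Db D)a$.
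So the operator $A$ which sends $a$ to this pair of constrained superfields is
invertible. Let $M$ be the matrix of brackets of $C,\bar C$ at this
configuration. If $M$ is not invertible, the constraints are not second class
there. If it is, the Dirac correction to \eqref{JJ} is $\pm A^*M^{-1}A$, which is
not zero.

What is missing is a set of first class constraints generating \eqref{gauge}. We
adjoin two bosonic spin 0 superfields $p,\bar p$ with $\Db p=D\bar p=0$. They
have vanishing brackets among themselves, and with $\rho=1+p+\bar p$ we set
\begin{equation}\label{p}
\{\ell_Y,p\}=-\Db(a\,D\rho+\kappa\,\xi\rho),\qquad
\{\ell_Y,\bar p\}=-D(a\,\Db\rho+\kb\,\xb\rho).
\end{equation}
Then \emph{\eqref{LP} and \eqref{p} define a local PB, and in every complete
gauge its Dirac reduction by $p=\bar p=\chi=\bar\chi=0$ is the `small' $N=4$
SCA.}

The only new Jacobi identities are those for $(\ell_{Y_1},\ell_{Y_2},p)$ and
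$(\ell_{Y_1},\ell_{Y_2},\bar p)$. Call their left-hand sides $w$ and $\bar w$, so
that $\Db w=D\bar w=0$. Adding the two formulas \eqref{p} gives
\[
\{\ell_Y,\rho\}=Y\rho+\rho\,{\rm div}\,Y .
\]
This is the action of vector fields on densities, so $w+\bar w=0$. Hence
$Dw=\Db w=0$, and $w$ is constant. It is a local expression linear in $Y_1$,
which may have small support, so $w=\bar w=0$.

Let $G=\int(\lambda p+\bar\lambda\bar p)$. On the surface $p=\bar p=0$,
eq.~\eqref{p} gives
\begin{equation}\label{gauss}
\{G,J\}=0,\qquad \{G,v\}=\kappa\,\Db\lambda,\qquad \{G,\vb\}=\kb\,D\bar\lambda .
\end{equation}
So $p=\bar p=0$ are first class constraints which generate exactly
\eqref{gauge}. In particular $\{G,\chi\}=\kappa\Db\lambda$ and
$\{G,\bar\chi\}=\kb D\bar\lambda$ on this surface. Now $G$ depends on its
parameters only through $\Db\lambda$ and $D\bar\lambda$, while
$\Db\chi=D\bar\chi=0$. Therefore the block $B$ of brackets between $(p,\bar p)$
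and $(\chi,\bar\chi)$ is invertible.

The full matrix of constraint brackets has the form
$\left(\begin{smallmatrix}0&B\\-B^*&*\end{smallmatrix}\right)$. It is invertible,
and the $(\chi,\chi)$ block of its inverse is zero. Each term of the Dirac
correction to $\{f,h\}$ thus contains a bracket of $f$ or $h$ with $p$ or
$\bar p$. By \eqref{gauss} these vanish when $f,h$ depend only on $J,\Phi,\Pb$.
The latter are coordinates on the reduced space, so the Dirac bracket is
\eqref{JJ}--\eqref{PP}, as claimed. The reduced brackets of the prepotentials are
obtained by substituting $v=V$, $\vb=\bar V$. For the two gauges of \cite{I} they
are the non-local algebras considered there.

\pt{6} Let us now regard the $H_n$ as functionals of $J,v,\vb$. By (b) they remain
in involution for the PB of Sect.~3. Hence \emph{the equations
$\partial f/\partial t_n=\{H_n,f\}$, $f=J,v,\vb$, are commuting local flows which
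project to the $N=4$ SKdV hierarchy.} By Sect.~4, they are the only flows that
the $H_n$ generate through a local lift.

To write them out, let $\delta H_n=\int(a\,\delta J+b\,\delta\Phi+\bar b\,\delta\Pb)$.
The flow is $\delta_Y$ with $Y=(a,-\Db b,-D\bar b)$. We insert the identity
$T_av-v\,\Db Da=-\Db D(av)-D(a\Phi)-\Phi\,Da$ in \eqref{dv} and find
\begin{equation}
\frac{\partial v}{\partial t_n}=-D(a\Phi)-\Phi\,Da-D\bar b'+J\,D\bar b
+\Db\big(\kappa a'-D(av)-\kappa\,b\,\Phi-\kappa\,D\bar b\;\vb\big).
\end{equation}
The equation for $\vb$ follows from \eqref{dvb} in the same way. For $H_2$ we have
$a=J$, $b=-\Pb$, $\bar b=-\Phi$. Using $D\Phi'=-v''-\Db Dv'$ and its mirror image,
we recover \eqref{amb} with
\begin{equation}
X=\kappa J'-D(v'+Jv-\kappa\,\Phi\vb),\qquad
\bar X=-\kb J'+\Db(\vb'-J\vb+\kb\,\Pb v).
\end{equation}

The hidden supersymmetry corresponds to $Y=(0,-\epsilon,-\bar\epsilon)$ with
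constant $\epsilon,\bar\epsilon$. Its generator lies in the SCA and commutes with
all $H_n$. So the lifted flows are invariant under
\begin{equation}
\begin{gathered}
\delta J=\epsilon\,D\Phi+\bar\epsilon\,\Db\Pb,\\
\delta v=\bar\epsilon\,(J+\kappa\Db\vb)-\kappa\,\epsilon\,\Phi,\qquad
\delta\vb=\epsilon\,(J+\kb Dv)-\kb\,\bar\epsilon\,\Pb .
\end{gathered}
\end{equation}
These transformations are local, whereas their gauge-fixed versions in
\cite{KPP,I} contain $\partial^{-1}$. The lifting of the flows used only the
involution of the $H_n$, so it applies equally to the `quasi' $N=4$ SKdV hierarchy
of \cite{DGI}.

\pt{7} The prepotential algebra also has a hierarchy of its own. That KdV-type
systems should accompany such centrally extended algebras was anticipated in
\cite{GLS}, but we know of no earlier construction for $\mathfrak{vect}(1|2)$. We
use the Lenard--Magri scheme \cite{M,Do}.

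Shifting $J$ by a constant adds to \eqref{LP} a multiple of the constant bracket
$\{\,,\}_0$, whose variations are
\begin{equation}\label{first}
\delta^0_YJ=a',\qquad \delta^0_Yv=-\xb,\qquad \delta^0_Y\vb=-\xi .
\end{equation}
So every linear combination of $\{\,,\}$ and $\{\,,\}_0$ is a PB. We shall prove
that \emph{there are non-zero local $N=2$ superfield functionals $K_n$, $n\ge1$,
with densities of dimension $n$, such that $K_1=\int J$ and}
\begin{equation}\label{len}
\{K_{n+1},\,\cdot\,\}_0=\{K_n,\,\cdot\,\},\qquad \{K_m,K_n\}=\{K_m,K_n\}_0=0 .
\end{equation}

To a triple $Y_m=(a_m,\xi_m,\xb_m)$ of elements of $\cA$ we attach the one-form
$\omega_m=\int(a_m\delta J+\xi_m\delta v+\xb_m\delta\vb)$. Suppose that
$K_1,\dots,K_n$ have been found, have zero charge, and $\omega_m=dK_m$. Here
$Y_1=(1,0,0)$, so $\delta^0_{Y_1}=0$.

Since $K_n$ has zero charge, it commutes with $J[\theta\bar\theta]$. That is,
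$\int dz\,(\delta_{Y_n}J)|=0$ for all field configurations. Hence
$\delta_{Y_n}J=a'_{n+1}$ for some $a_{n+1}\in\cA$ of dimension $n$. Put
$\xi_{n+1}=-\delta_{Y_n}\vb$ and $\xb_{n+1}=-\delta_{Y_n}v$. Then
$\delta^0_{Y_{n+1}}=\delta_{Y_n}$.

It remains to show that $\omega_{n+1}$ is closed. Let
$\omega=\sum_{m=1}^{n+1}t^{m-1}\omega_m$, and let $U_f$ be the hamiltonian vector
field of $f$ for $\{\,,\}_t=\{\,,\}_0-t\{\,,\}$. The recursion relations say that
$\omega(U_f)=O(t^{n+1})$ for every $f$. By the Jacobi identity,
\[
d\omega(U_f,U_h)=U_f\,\omega(U_h)-U_h\,\omega(U_f)-\omega(U_{\{f,h\}_t})=O(t^{n+1}).
\]
On the other hand $d\omega=t^n d\omega_{n+1}$. So $d\omega_{n+1}$ vanishes on all
pairs of variations \eqref{first}. It is given by a matrix differential operator,
and $\partial$ is not a zero divisor among differential operators. Thus
$d\omega_{n+1}=0$, and $\omega_{n+1}=dK_{n+1}$ with
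\[
K_{n+1}=\int_0^1d\mu\int\big(a_{n+1}^{(\mu)}J+\xi_{n+1}^{(\mu)}v+\xb_{n+1}^{(\mu)}\vb\big).
\]
The superscript means that all fields are multiplied by $\mu$. This functional is
local, has zero charge and has the required dimension, which completes the
induction.

The involution follows from
\[
\{K_m,K_n\}=\{K_{m+1},K_n\}_0=\{K_{m+1},K_{n-1}\}=\dots=\{K_{m+n},K_1\}_0=0 .
\]
Finally, $Y_2=(J,-\vb',-v')$. For $n\ge2$, eq.~\eqref{dv} gives
$\Db\xb_{n+1}=-\Db\xb_n'$ up to non-linear terms. So the linear part of
$\Db\xb_n$ is $(-\partial)^{n-1}\Phi$, and $K_n\ne0$.

The next two hamiltonians are
\begin{align}
K_2&=\int\big(\tfrac12J^2+v\vb'\big)=H_2-\int Dv\,\Db\vb,\\
K_3&=\int\Big(\tfrac12J[D,\Db]J+\tfrac13J^3+v''\vb
-J\big(2\Phi\Pb+v\,D\Db\vb+\vb\,\Db Dv\big)\nonumber\\
&\qquad\quad+(J-v\vb)\big(\kb Dv'-\kappa\Db\vb'\big)\Big).
\end{align}
The first non-trivial flow, $\dot f=\{K_2,f\}=\{K_3,f\}_0$, reads
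\begin{equation}\label{new}
\begin{aligned}
\dot J&=\big([D,\Db]J+J^2-2\Phi\Pb-v\,D\Db\vb-\vb\,\Db Dv+\kb Dv'-\kappa\Db\vb'\big)',\\
\dot v&=-v''+Jv'+T_Jv-v\,\Db DJ+\kappa\Db(J'-v'\vb)-\kappa\,\Phi\vb'+\kb\,v\,Dv',\\
\dot{\vb}&=\vb''+J\vb'+T_J\vb-\vb\,D\Db J-\kb D(J'+\vb'v)-\kb\,\Pb v'+\kappa\,\vb\,\Db\vb' .
\end{aligned}
\end{equation}
The equation for $J$ is not gauge invariant. Unlike in Sect.~6, the four gauge
components of $v,\vb$ here act back on the supercurrents.

We close with a question that we have not settled. The hierarchy \eqref{len} was
obtained from its two hamiltonian structures alone. We do not know a scalar Lax
operator for it, and such an operator would have to involve $v,\vb$ themselves
rather than only $\Phi,\Pb$.

\end{document}
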